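# A short proof of Clemens' conjecture in degree at most 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen and Kleiman described the rational curves of degree $d\le9$ on a general quintic threefold $F\subset\mathbf P^4$. (1) The smooth ones form a finite, reduced and nonempty scheme, and each has normal bundle $\mathcal O(-1)\oplus\mathcal O(-1)$ in $F$ and maximal rank in $\mathbf P^4$. (2) The singular ones are Vainsencher's 17,601,000 six-nodal plane quintics. (3) Two distinct ones are disjoint if their degrees add up to at most 9. We give a short proof of this theorem. It uses no regularity theorem for curves and no classification of singularities.

## 1. Introduction

Clemens [7] conjectured that a general quintic threefold $F$ carries only finitely many rational curves of each degree, and that they are smooth, infinitesimally rigid and pairwise disjoint. Vainsencher [21] found that smoothness fails for certain plane quintics. Katz [17] established finiteness and rigidity for smooth curves of degree $d\le7$, and Nijsse [19] did so for $d=8,9$. Independently, Johnsen and Kleiman [16] proved the corrected conjecture for $d\le9$, including the assertions about singular and reducible curves. Building on their theorem, Cotterill [8], [9] reached degree 11. Ballico and Fontanari [3] proved finiteness for smooth curves of degree 12. (Finiteness and rigidity in all degrees are claimed in the preprint [22], which we do not use.) We reprove the three parts of the Johnsen–Kleiman theorem as Theorems (2.1), (3.1) and (4.1).

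The framework is the dimension count of [17] and [16]. A rational curve $C$ of degree $d$ imposes $kd+1-c_k$ conditions on forms of degree $k$, for some $c_k\ge0$. A family of such curves has no member on $F$ if its codimension exceeds $c_5$. Two things contribute to $c_5$: the number $h^1(\mathcal I_C(5))$ and the arithmetic genus.

Section 2 removes the first contribution, for smooth and singular curves at once. In [16], this step rests on the regularity theorems of Gruson, Lazarsfeld and Peskine [13] and of d'Almeida [11], together with separate studies of smooth and singular space curves of degree 9. Here Castelnuovo's method bounds $c_3$, and the longest secant line controls the drop from $c_3$ to $c_5$. The linear algebra behind the drop, in Lemma (2.4)(b), comes from d'Almeida [12] and from Ballico and Fontanari [3, Lem. 2], who apply it to smooth curves of degrees 11 and 12. Hyperplane sections are used to bound $c_5$ in [16] and [9] as well. The dimension bounds for curves with a multisecant line and for curves on a quadric are those of [16, Lems. (2.4), (3.2)], and we rederive each in a few lines.

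Section 3 removes the second contribution. It requires a bound on the codimension of the curves of given arithmetic genus. Such bounds are obtained in [16, Lems. (3.3), (3.4)] by listing configurations of singularities, and in [10], for cusps, by examining semigroups. We count chains of subalgebras instead, and the lists give way to the inequality $(\delta-1)(\delta-5)\le0$. Such chains are a classical device, and the idea of parametrizing singularities as subrings of their normalization goes back at least to Ishii [15]; see also [5]. Plane curves are handled as in [16].

Section 4 treats two curves that meet. Like [16], it bounds first the number of pairs and then the number of quintics through a pair, and like [8], it uses schemes of morphisms. However, one of the two curves, or its plane, is cut out by quadrics. This fact yields both bounds directly, with no division into cases by degree.

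Besides textbook facts, we quote three results. Each plays the same role in [16], and none of them excludes any curve from $F$.

- **Existence** (Clemens [6], Katz [17, Thm. 2.1]). For each $d\ge1$, some quintic contains, in its smooth locus, a smooth rational curve of degree $d$ with normal bundle $\mathcal O(-1)\oplus\mathcal O(-1)$.
- **Maximal rank** (Ballico and Ellia [2, Thm. 1]). A general smooth rational curve of degree $d\ge4$ in $\mathbf P^4$ has maximal rank.
- **Enumeration** (Vainsencher [21, §6.2], Kleiman and Piene [18, Thm. (4.3)]). A general quintic contains exactly 17,601,000 irreducible six-nodal plane quintics.

The ground field $K$ is algebraically closed of characteristic zero. A *rational curve* is an integral projective curve with normalization $\mathbf P^1$. A *general* quintic is one in a suitable dense Zariski open set. Such a quintic is smooth. It also contains no plane, since a plane imposes 21 conditions and depends on 6 parameters.

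## 2. Smooth curves

Our first goal is part (1) of the theorem. The main step, Proposition (2.2), covers singular curves too and will be used again in Section 3.

**Theorem (2.1).** *Let $F$ be a general quintic and let $1\le d\le9$. Every smooth rational curve of degree $d$ on $F$ has normal bundle $\mathcal O(-1)\oplus\mathcal O(-1)$ in $F$ and maximal rank in $\mathbf P^4$. These curves form a finite, reduced and nonempty open subscheme of the Hilbert scheme of $F$.*

The following notation is in force throughout.

- (a) $R_e$ is the space of binary forms of degree $e$, and $S_k$ is the space of forms of degree $k$ on $\mathbf P^4$. Thus $\dim S_5=126$.
- (b) $M_d\subset R_d^5$ is the open set of tuples $f$ that have no common zero and map $\mathbf P^1$ birationally onto its image. It is irreducible of dimension $5d+5$, and "cod" means codimension in $M_d$.
- (c) For $f\in M_d$, the image is $C$, its arithmetic genus is $g$, and the dimension of its span is $r$.
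- (d) $\mu_k\colon S_k\to R_{kd}$ is pullback by $f$, and $c_k$ is the dimension of its cokernel. A smooth $C$ has *maximal rank* if each $\mu_k$ is injective or surjective.
- (e) A subset of $M_d$ is *avoided* if a general quintic contains the image of none of its members.

We begin with four elementary observations.

First, $GL_2$ acts on $M_d$ by reparametrization, with finite stabilizers. Let $Y\subset M_d$ be constructible and stable, as all our subsets will be. Then

$$Y\text{ is avoided if }c_5<\operatorname{cod}Y\text{ everywhere on }Y.\tag{2-1}$$

Indeed, $\ker\mu_5$ has dimension $125-5d+c_5$. So the pairs $(f,G)\in Y\times S_5$ with $G(f)=0$ form a set of dimension at most 129. Its nonempty fibers over $S_5$ have dimension at least 4, so it does not dominate $S_5$.

Second, suppose that $r$ is constant on $Y$, and that the members of $Y$ spanning any given $r$-plane have codimension at least $e$ in $R_d^{r+1}$. The $r$-planes depend on $(r+1)(4-r)$ parameters, so

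$$\operatorname{cod}Y\ge e+(4-r)(d-r).\tag{2-2}$$

Third, if $Z$ is a finite scheme of length $m$ and $X$ is a smooth irreducible variety, then $\operatorname{Mor}(Z,X)$ is irreducible of dimension $m\dim X$. Let $D\subset\mathbf P^1$ be an effective divisor of degree at most $d+1$. Consider the map $f\mapsto f|D$, from the tuples in $R_d^{r+1}$ with no common zero to $\operatorname{Mor}(D,\mathbf P^r)$. It is smooth, being induced by the linear surjection $R_d^{r+1}\to H^0(\mathcal O_D(d))^{r+1}$ followed by the quotient by the units of $\mathcal O_D$. So a condition of codimension $e$ on $f|D$ has codimension at least $e$ on $f$. We call this fact *interpolation*.

Fourth, if $p,q\in R_e$ have no common zero, then

$$pR_m+qR_m=R_{m+e}\quad\text{for }m\ge e.\tag{2-3}$$

This follows by counting dimensions, as the kernel of $(u,v)\mapsto pu+qv$ is isomorphic to $R_{m-e}$.

**Proposition (2.2).** *Every rational curve $C$ of degree at most 9 on a general quintic satisfies $H^1(\mathcal I_C(5))=0$.*

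Let us deduce the theorem. Let $U\subset M_d$ be the open set where $c_5=0$. By the proposition, every smooth rational curve of degree $d$ on $F$ comes from $U$.

The condition that $\mu_k$ be neither injective nor surjective defines a closed subset of $M_d$. This subset is proper: for $d\ge4$ by [2], and for $d\le3$ because $\mu_1$, and so every $\mu_k$, is surjective for general $f$. By (2-1), its intersection with $U$ is avoided. We apply this for $k\le4$. For $k\ge5$, the map $\mu_k$ is surjective on all of $U$ by (2-3) and induction. Thus the curves on $F$ have maximal rank.

The pairs $(f,G)\in U\times S_5$ with $G(f)=0$ form a vector bundle over $U$, so a smooth variety of dimension 130. By generic smoothness, its fiber over an equation of $F$ is empty or smooth of dimension 4. Modulo scalars, this fiber is an open subscheme of $\operatorname{Mor}(\mathbf P^1,F)$. Hence $h^0(T_F|C)=3$. Since $h^0(T_C)=3$ and $h^1(T_C)=0$, the normal bundle $N$ has no nonzero section. As $N$ has rank 2 and degree $-2$, it is $\mathcal O(-1)\oplus\mathcal O(-1)$.

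The tangent space to the Hilbert scheme at $C$ is $H^0(N)=0$, so the subscheme in question is finite and reduced. Finally, the curve of Clemens and Katz has $H^1(N)=0$, so it deforms to a general quintic. This proves Theorem (2.1), granted the proposition.

The proposition rests on two lemmas. In both, $r\ge3$ and $d\le9$. We regard $C$ as a curve in its span $\mathbf P^r$, which does not change $H^1(\mathcal I_C(k))$.

**Lemma (2.3).** *We have $c_3\ge c_4\ge c_5$, and $c_k=g+h^1(\mathcal I_C(k))$ for $k\ge3$. Outside an avoided set, $c_3$ is at most the number in the following table, and $c_3=10$ only if $C$ is the complete intersection of two cubic surfaces.*

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $r=4$ | – | 0 | 1 | 2 | 3 | 5 | 7 |
| $r=3$ | 0 | 1 | 2 | 4 | 6 | 8 | 10 |

**Lemma (2.4).** *Let $n$ be the greatest length of the intersection of $C$ with a line.*

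*(a) If $n\ge6$, then $c_5\le c_4-1$.*

*(b) If $k\in\{4,5\}$, if $n\le k+1$, and if $H^1(\mathcal I_C(k))\ne0$, then $c_k\le c_{k-1}-r$.*

To derive the proposition, we first count the curves with a long secant line $L$. Let $H$ be a general hyperplane through $L$. Over each point of $C\cap L$, the divisor $f^{-1}L$ agrees with $f^*H$, whose degree there is the local length of $C\cap H$. Hence
$$\operatorname{length}(C\cap L)\le\deg f^{-1}L\le d.$$
So if $n\ge m$, then $f$ maps some divisor $D$ of degree $m\le d$ into some line $L$. For fixed $(D,L)$, this condition has codimension at least $(r-1)m$ by interpolation. The pair $(D,L)$ depends on $m+2(r-1)$ parameters. Thus (2-2) applies to the maps with $n\ge m$, with
$$e=(r-2)m-2(r-1).$$

Now suppose $H^1(\mathcal I_C(5))\neq0$. Then $r\ge3$, since plane curves are complete intersections. Discard the avoided set of Lemma (2.3). Then $c_3\le7$ if $r=4$, and $c_3\le d+1$ if $r=3$. If $r=3$ and $n\ge7$, then in fact $c_3\le d$, because a curve cut out by cubics has $n\le3$.

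Apply Lemma (2.4) as follows. If $n\le5$, use (b) with $k=5$; this gives $H^1(\mathcal I_C(4))\ne0$, so use (b) again with $k=4$. If $n=6$, use (b) with $k=5$. If $n\ge7$, use (a). The resulting bounds on $c_5$ are listed here beside the codimensions given by (2-2).

| | $r=4$ | $r=3$ |
|---|---|---|
| $n\le5$ | $c_5\le-1$, impossible | $c_5\le d-5$, $\ \operatorname{cod}\ge d-3$ |
| $n=6$ | $c_5\le3$, $\ \operatorname{cod}\ge6$ | $c_5\le d-2$, $\ \operatorname{cod}\ge d-1$ |
| $n\ge7$ | $c_5\le6$, $\ \operatorname{cod}\ge8$ | $c_5\le d-1$, $\ \operatorname{cod}\ge d$ |

Each of these sets is avoided by (2-1). So Proposition (2.2) follows from the two lemmas.

**Proof of Lemma (2.3).** Let $A$ be the homogeneous coordinate ring of $C$, so that $\dim A_k=kd+1-c_k$. A general hyperplane $x=0$ cuts $C$ in a set $\Gamma$ of $d$ points, any $r$ of which are linearly independent [1, p. 109]. Products of linear forms then show that $\Gamma$ imposes at least $\min(d,\,k(r-1)+1)$ conditions on $A_k$. The subspace $xA_{k-1}\cong A_{k-1}$ vanishes on $\Gamma$. Therefore

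$$c_k\le c_{k-1}+\max\bigl(0,\ d-1-k(r-1)\bigr),\qquad c_0=0.\tag{2-4}$$

For $k\ge4$, the set $\Gamma$ imposes $d$ conditions. So $c_k\le c_{k-1}$, and the map $x\colon H^1(\mathcal O_C(k-1))\to H^1(\mathcal O_C(k))$ is injective. By Serre vanishing, $H^1(\mathcal O_C(k))=0$ for $k\ge3$. Riemann–Roch now gives $c_k=g+h^1(\mathcal I_C(k))$.

Inequality (2-4) yields every entry of the table except those with $r=3$ and $d=8,9$, where it yields 9 and 12. Consider these two cases.

The curves that lie on a quadric surface form an avoided set. Indeed, the quadric is irreducible, so in suitable coordinates its equation is $x_0x_1=q(x_2,x_3)$. Then $f_0f_1=q(f_2,f_3)\ne0$. So $f_2$ and $f_3$ determine $(f_0,f_1)$ up to one scalar and finitely many choices. The maps into a fixed quadric thus depend on at most $2d+3$ parameters, and the quadric depends on 9. By (2-2) with $e=2d-8$, we get $\operatorname{cod}\ge3d-11\ge13>c_5$.

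Suppose that $C$ lies on no quadric surface. If $d=8$, then $c_2=17-10=7$, and (2-4) gives $c_3\le8$. If $d=9$, then $c_3=8+h^0(\mathcal I_C(3))$. Every cubic through $C$ is irreducible. So two independent ones meet in a complete intersection of degree 9, which must equal $C$. In that case $h^0(\mathcal I_C(3))=2$ and $c_3=10$. Otherwise $c_3\le9$. ∎

**Proof of Lemma (2.4).** For (a), keep the notation above. Let $L$ be a line meeting $C$ in length at least 6, and let $p\notin C$ be the point where $L$ meets the general hyperplane $x=0$. Since $\Gamma$ imposes independent conditions on quartics, $\Gamma\cup\{p\}$ does so on quintics: multiply by a linear form that vanishes at $p$ and nowhere on $\Gamma$. Every quintic through $C$ contains $L$. So evaluation on $\Gamma\cup\{p\}$ is defined on $A_5$. It has rank $d+1$ and kills $xA_4$. Hence $\dim A_5\ge\dim A_4+d+1$, which is (a).

For (b), let $x$ be *any* nonzero linear form on $\mathbf P^r$, with hyperplane $H$. There is an exact sequence
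$$0\to\mathcal I_C(k-1)\xrightarrow{\ x\ }\mathcal I_C(k)\to\mathcal I_{C\cap H/H}(k)\to0.$$
The scheme $C\cap H$ has length $d\le2k+1$, so the last term has no $H^1$ by Lemma (2.5) below. Thus $x$ maps $V:=H^1(\mathcal I_C(k-1))$ onto $V':=H^1(\mathcal I_C(k))\neq0$.

In $\operatorname{Hom}(V,V')$, the nonsurjective maps form a closed cone of codimension $\dim V-\dim V'+1$. The linear forms give a subspace of dimension $r+1$ that meets this cone only in $0$. Hence $\dim V-\dim V'\ge r$. By Lemma (2.3), this difference is $c_{k-1}-c_k$. ∎

The last lemma is well known (see [4, Lem. 34]), and its proof is short.

**Lemma (2.5).** *Let $k\ge0$. If a finite scheme $Z\subset\mathbf P^s$ has length at most $2k+1$ and meets each line in length at most $k+1$, then $H^1(\mathcal I_Z(k))=0$.*

**Proof.** We use induction on $s+k$. The claim is clear if $s=1$ or if $Z$ has length at most 1, and so if $k=0$. Otherwise, choose a line meeting $Z$ in the greatest length $m\ge2$, and a hyperplane $H$ containing that line. The residual scheme $Z'\subset Z$, with ideal $\mathcal I_Z:\mathcal I_H$, has length at most $2k+1-m\le2k-1$. It meets each line in length at most $\min(m,\,2k+1-m)\le k$. So the induction hypothesis applies to both ends of the exact sequence
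$$0\to\mathcal I_{Z'}(k-1)\to\mathcal I_Z(k)\to\mathcal I_{Z\cap H/H}(k)\to0.\qquad∎$$

## 3. Singular curves

With Proposition (2.2) in hand, part (2) of the theorem becomes a comparison between arithmetic genus and codimension.

**Theorem (3.1).** *Every singular rational curve of degree at most 9 on a general quintic is a plane quintic with six nodes. Hence there are exactly 17,601,000 such curves.*

The second assertion follows from the first and the enumeration quoted in Section 1, which is used nowhere else.

Suppose first that $r=2$. Since the quintic contains no plane, $d$ is 3, 4 or 5. A plane curve of such a degree has $h^1(\mathcal I_C(5))=h^1(\mathcal O_C(5))=0$. So $c_5=g$, which is 1, 3 or 6 respectively. The maps with $r=2$ form an irreducible set of codimension $2(d-2)$, which is 2, 4 or 6. Thus (2-1) excludes $d=3,4$. For $d=5$, a general member of this set is a general projection of a rational normal quintic, so its image has only nodes [14, IV, §3], necessarily six. The other members have codimension at least 7, and are avoided.

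Suppose now that $r\ge3$, and fix $g\ge1$. By Proposition (2.2) and Lemma (2.3), we may assume that $c_5=g$, and that $g$ is at most the entry in the table of that lemma. In particular, $d\ge4$. Set
$$j:=\min\bigl(g,\lceil d/2\rceil\bigr).$$
By (2-2) and Lemma (3.2) below, the maps in question have codimension at least $2j$ if $r=4$, and at least $j+d-3$ if $r=3$.

If $j=g$, then both numbers exceed $g$. Suppose $j=\lceil d/2\rceil$. For $r=4$, we have $2j\ge d>g$. For $r=3$ and $d=4,\dots,9$, the values of $j+d-3$ are $3,5,6,8,9,11$, whereas $g$ is at most $1,2,4,6,8,10$. So (2-1) always applies, and the theorem is reduced to the next lemma.

**Lemma (3.2).** *Let $r\ge3$, let $1\le j\le5$, and assume $2j\le d+1$. The maps $\mathbf P^1\to\mathbf P^r$ of degree $d$ that are birational onto a curve of arithmetic genus at least $j$ have codimension at least $(r-2)j$ in $R_d^{r+1}$.*

By a *pinching of genus $j$* we mean a birational morphism from $\mathbf P^1$ onto an integral curve $X$ of arithmetic genus $j$. A pinching is determined by the local rings at the singular points of $X$, viewed as subrings of the function field of $\mathbf P^1$. By Lemma (3.3) below, each map in Lemma (3.2) factors through a pinching of genus $j$, and these pinchings depend on at most $2j$ parameters. So it is enough to show that the maps factoring through a fixed $X$ have codimension at least $rj$.

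The conductor defines subschemes $E\subset\mathbf P^1$ and $E'\subset X$ with
$$\operatorname{length}E'=\deg E-j\qquad\text{and}\qquad\deg E\le2j;$$
see [20, Ch. IV, no. 11]. If $f$ factors through $X$, then $f|E$ lies in the image of $\operatorname{Mor}(E',\mathbf P^r)$ in $\operatorname{Mor}(E,\mathbf P^r)$. The dimensions of these two spaces differ by $rj$. Since $\deg E\le d+1$, interpolation gives the required bound. It remains to prove the following lemma.

**Lemma (3.3).** *(a) A pinching of genus $g$ factors through one of genus $j$ whenever $0\le j\le g$.*

*(b) For $j\le5$, the pinchings of genus $j$ lie in finitely many algebraic families of dimension at most $2j$.*

**Proof.** Let $(O,\mathfrak m)$ be the local ring at a singular point of a pinching. Let $\widetilde O$ be its normalization, and set $\delta:=\dim\widetilde O/O$. The genus is the sum of these numbers $\delta$. The ideal $\mathfrak m\widetilde O$ defines a divisor $D$ on $\mathbf P^1$, say of degree $m$. As $K$ is infinite, this ideal is generated by a single element $x\in\mathfrak m$.

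Set $\mathfrak m_0:=\mathfrak m\widetilde O$ and $O_0:=K+\mathfrak m_0$. The ring $O_0$ depends only on $D$, and has codimension $m-1$ in $\widetilde O$. We construct a chain of subalgebras $O_i=K+\mathfrak m_i$, each of codimension one in its predecessor:
$$O_0\supset O_1\supset\dots\supset O_\ell=O,\qquad \ell=\delta-m+1.$$
Suppose $O_i\ne O$. Then $\mathfrak m+\mathfrak m_i^2\ne\mathfrak m_i$. Otherwise, iteration would give $\mathfrak m_i=\mathfrak m+\mathfrak m_i^N$ for all $N$, whereas $\mathfrak m_i^N\subset\mathfrak m$ for large $N$. So we may choose a hyperplane $\mathfrak m_{i+1}$ of $\mathfrak m_i$ containing $\mathfrak m+\mathfrak m_i^2$. Then $K+\mathfrak m_{i+1}$ is a subalgebra containing $O$.

For each divisor $D'$ with $0<D'\le D$, the constants and the ideal of $D'$ span a subalgebra of codimension $\deg D'-1$ in $\widetilde O$. Together with the $O_i$, these give rings between $O$ and $\widetilde O$ of every codimension from $0$ to $\delta$. Choosing such a ring at each singular point proves (a).

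For (b), we count the choices. Since $\mathfrak m_i$ contains $x$ and has finite codimension in $\widetilde O$,
$$\dim\mathfrak m_i/\mathfrak m_i^2\le\dim\mathfrak m_i/x\mathfrak m_i=\dim\widetilde O/x\widetilde O=m.$$
So $D$ depends on $m$ parameters, and each of the $\ell$ hyperplanes on at most $m-1$. These choices do form algebraic families. Indeed, every space involved contains the ideal of $2^\ell D$, so lies in correspondence with a subspace of the finite algebra $\mathcal O_{2^\ell D}$. After stratifying by $\dim\mathfrak m_i/\mathfrak m_i^2$, the choices at each step form a projective bundle.

Hence the number of parameters for $O$ is at most
$$m+(m-1)(\delta-m+1)=1+(m-1)(\delta-m+2)\le1+\frac{(\delta+1)^2}{4}\le2\delta.$$
The last inequality is equivalent to $(\delta-1)(\delta-5)\le0$. Summing over the singular points proves (b). ∎

This completes the proofs of Lemma (3.2) and Theorem (3.1).

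## 4. Reducible curves

Part (3) of the theorem follows from the first two parts by one more dimension count.

**Theorem (4.1).** *Two distinct rational curves on a general quintic $F$ are disjoint if their degrees add up to at most 9. Equivalently, every connected reduced curve of degree at most 9 on $F$ with rational components is irreducible.*

Suppose that two such curves meet. One of them has degree at most 4. It is smooth by Theorem (3.1), and of maximal rank by Theorem (2.1), so it is a rational normal curve in its span. If the other curve is smooth, let $B$ be this rational normal curve, and set $P:=B$. If not, let $B$ be the other curve, which is a six-nodal plane quintic, and let $P$ be its plane.

In both cases, $P$ is smooth and is cut out as a scheme by quadrics. The remaining curve is smooth, say of degree $a$. It has $c_3=0$, because it has maximal rank and $\dim S_3=35>3a+1$. It does not lie in $P$, because $F\cap P=B$.

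Fix $a$ and the degree $b$ of $B$. Set $h:=5b+1$ in the first case and $h:=20$ in the second. Then $B$ imposes $h$ conditions on quintics. It also moves in a family of dimension $h$; for plane quintics, the count is $30-6-4=20$. For $n\ge1$, let $Y_n(B)\subset M_a$ be the set of maps $f$ such that $c_3=0$, the image of $f$ meets $B$, and $f^{-1}P$ is a divisor of degree $n$. Since $P$ is cut out by quadrics, only $n\le2a$ can occur. We need two estimates.

**Lemma (4.2).** *The set $Y_n(B)$ has codimension at least $n+1$ in $M_a$.*

**Lemma (4.3).** *The image of any $f\in Y_n(B)$ imposes at least $5a+1-n$ conditions on the quintics containing $B$.*

Granting these, consider the triples $(B,f,G)$ such that $f\in Y_n(B)$ and $G\in S_5$ vanishes on both curves. They form a set of dimension at most
$$h+(5a+4-n)+\bigl(126-h-(5a+1-n)\bigr)=129.$$
Its nonempty fibers over $S_5$ have dimension at least 4, because $f$ can be reparametrized. So it does not dominate $S_5$. There are only finitely many choices of $a$, $b$ and $n$, and the theorem follows.

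**Proof of Lemma (4.2).** Suppose $P=B$, and set $m:=\min(n,a+1)$. Each $f\in Y_n(B)$ maps some divisor $D$ of degree $m$ into $B$. Now $\operatorname{Mor}(D,B)$ has codimension $3m$ in $\operatorname{Mor}(D,\mathbf P^4)$, and $D$ depends on $m$ parameters. By interpolation, $\operatorname{cod}Y_n(B)\ge2m$. Since $1\le n\le2a$, we have $2m>n$.

Suppose $P$ is a plane, and set $D:=f^{-1}P$. Here $n\le a$, as $P$ is cut out by linear forms. The maps $D\to P$ whose image meets $B$ form a proper closed subset of the irreducible variety $\operatorname{Mor}(D,P)$, which has dimension $2n$. So they have codimension at least $2n+1$ in $\operatorname{Mor}(D,\mathbf P^4)$. As $D$ depends on $n$ parameters, interpolation gives $\operatorname{cod}Y_n(B)\ge n+1$. ∎

**Proof of Lemma (4.3).** Let $u\in R_n$ be an equation of $f^{-1}P$. Since quadrics cut out $P$, two general quadrics through $P$ pull back to $up$ and $uq$, where $p,q\in R_{2a-n}$ have no common zero. Cubics pull back onto $R_{3a}$, because $c_3=0$. So by (2-3), the pullbacks of the quintics through $B$ include
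$$u\,(pR_{3a}+qR_{3a})=u\,R_{5a-n},$$
which has dimension $5a+1-n$. ∎

**Remark (4.4).** The argument needs only that one degree be at most 4 and the other at most 9. So, on a general quintic, a rational curve of degree at most 4 meets no other rational curve of degree at most 9.

## 5. References

[1] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves I*, Grundlehren **267**, Springer, 1985.

[2] E. Ballico and P. Ellia, *On postulation of curves in $\mathbf P^4$*, Math. Z. **188** (1985), 215–223.

[3] E. Ballico and C. Fontanari, *Finiteness of rational curves of degree 12 on a general quintic threefold*, arXiv:1607.07994.

[4] A. Bernardi, A. Gimigliano and M. Idà, *Computing symmetric rank for symmetric tensors*, J. Symbolic Comput. **46** (2011), 34–53.

[5] S. Bozlee, C. Guevara and D. Smyth, *A stratification of moduli of arbitrarily singular curves*, arXiv:2307.10013.

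[6] H. Clemens, *Homological equivalence, modulo algebraic equivalence, is not finitely generated*, Publ. Math. IHÉS **58** (1983), 19–38.

[7] H. Clemens, *Curves on higher-dimensional complex projective manifolds*, Proc. Internat. Congress Math., Berkeley, 1986, 634–640.

[8] E. Cotterill, *Rational curves of degree 10 on a general quintic threefold*, Comm. Algebra **33** (2005), 1833–1872.

[9] E. Cotterill, *Rational curves of degree 11 on a general quintic threefold*, arXiv:0711.2758.

[10] E. Cotterill, L. Feital and R. V. Martins, *Dimension counts for cuspidal rational curves via semigroups*, arXiv:1511.08515.

[11] J. d'Almeida, *Courbes de l'espace projectif: séries linéaires incomplètes et multisécantes*, J. reine angew. Math. **370** (1986), 30–51.

[12] J. d'Almeida, *Courbes rationnelles de degré 11 sur une hypersurface quintique générale de $\mathbf P^4$*, Bull. Sci. Math. **136** (2012), 899–903.

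[13] L. Gruson, R. Lazarsfeld and C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. **72** (1983), 491–506.

[14] R. Hartshorne, *Algebraic Geometry*, GTM **52**, Springer, 1977.

[15] S. Ishii, *Moduli of subrings of a local ring*, J. Algebra **67** (1980), 504–516.

[16] T. Johnsen and S. L. Kleiman, *Rational curves of degree at most 9 on a general quintic threefold*, Comm. Algebra **24** (1996), 2721–2753; alg-geom/9510015.

[17] S. Katz, *On the finiteness of rational curves on quintic threefolds*, Compositio Math. **60** (1986), 151–162.

[18] S. L. Kleiman and R. Piene, *Node polynomials for families: results and examples*, arXiv:math/0111299.

[19] P. Nijsse, *Clemens' conjecture for octic and nonic curves*, Indag. Math. **6** (1995), 213–221.

[20] J.-P. Serre, *Algebraic Groups and Class Fields*, GTM **117**, Springer, 1988.

[21] I. Vainsencher, *Enumeration of $n$-fold tangent hyperplanes to a surface*, J. Algebraic Geom. **4** (1995), 503–526.

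[22] B. Wang, *Hilbert scheme of rational curves on a generic quintic threefold*, arXiv:1812.02526.
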